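\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\title{Domain wall partition functions of quantum affine vertex models at generic $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We compute the domain wall partition function $Z_N$, at generic $q$, for the vertex model attached to any minuscule or cominuscule representation of a simple Lie algebra, and for three series of twisted models. This covers all fundamental representations of type $A$, the orthogonal, symplectic and spinor models, the smallest models of $E_6$ and $E_7$, and the Izergin--Korepin nineteen-vertex model. One formula serves for all of them. Multiplied by the Macdonald--Cauchy kernel, $Z_N$ is diagonal in Macdonald polynomials, with factorized coefficients. Equivalently, it is obtained from that kernel by a product of Macdonald difference operators, one for each pole of the $R$-matrix. Izergin's determinant is the case of one pole. We deduce a determinant for all fundamental representations of type $A$ and, for every model, the large $N$ asymptotics in the ferroelectric regime, including the constant factor.
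\end{abstract}

\section{Introduction}

This paper is about the domain wall partition function (DWPF) of a vertex model built on a quantum affine algebra. It is the partition function of an $N\times N$ square whose boundary edges carry highest and lowest weight vectors.

For the six-vertex model the DWPF was characterized by Korepin \cite{Korepin} and written as a determinant by Izergin \cite{Izergin}. Their result underlies the computation of norms of Bethe vectors and Kuperberg's enumeration of alternating sign matrices \cite{Kup}. Fusion extends it to all spins of $U_q(A_1^{(1)})$ \cite{CFK}.

Much less is known for other algebras. Dow and Foda \cite{DF} found a determinant for the $so(m)$ vector models at certain roots of unity and left generic $q$ open. Garbali \cite{Garbali} found a determinant for the $U_q(A_2^{(2)})$ model of Izergin and Korepin \cite{IK} at $q=e^{i\pi/3}$. He asked for a compact expression at generic $q$ and suggested an expansion in symmetric polynomials. For that model there are now also functional equations \cite{BG} and a sum over integer matrices with all row and column sums equal to two \cite{GGW}. For $R$-matrices with more than two poles there is a further obstacle, pointed out for higher spins in \cite{DF}: the corners of the lattice give at most $2N$ interpolation conditions, too few to determine $Z_N$.

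We solve the problem for all the models of Table \ref{tab}. The table contains a model for every affine algebra other than $G_2^{(1)}$, $F_4^{(1)}$, $E_8^{(1)}$, $E_6^{(2)}$ and $D_4^{(3)}$. In each case the $R$-matrix has $r$ poles, whose inverses form a geometric progression $t,tp,\dots,tp^{r-1}$. These $p$ and $t$ turn out to be Macdonald parameters:
\begin{align}\label{intro}
Z_N(x,y)\prod_{i,j=1}^N\frac{(tx_iy_j;p)_\infty}{(x_iy_j;p)_\infty}
=\sum_\lambda\ \prod_{i=1}^N(p^{\lambda_i}t^{N+1-i};p_0)_r\ P_\lambda(x;p,t)Q_\lambda(y;p,t).
\end{align}
Here $(a;p)_r=\prod_{j=0}^{r-1}(1-ap^j)$, and $p_0$ is given in the table.

The proof uses no recurrence in $N$. Quantum group symmetry reduces $Z_N$ to matrix elements of commuting triangular operators. This shows that the left side of (\ref{intro}) is the image of the Cauchy kernel under a difference operator in $x$, and also under one in $y$. Both operators are triangular, which forces the expansion to be diagonal.

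Section \ref{s2} recalls the six-vertex model and the facts we need on Macdonald polynomials. Section \ref{s3} defines the models, and Section \ref{s4} derives the expansion that replaces the recurrence. The solution is stated in Section \ref{s5} and proved in Section \ref{s6}.

\section{Six-vertex model and Macdonald polynomials}\label{s2}

Put $t=q^2$. We normalize the six-vertex $R$-matrix as
\begin{align*}
R(x)=\frac1{1-tx}\begin{pmatrix}1-tx&0&0&0\\0&q(1-x)&1-t&0\\0&(1-t)x&q(1-x)&0\\0&0&0&1-tx\end{pmatrix},
\end{align*}
and place $R(x_iy_j)$ at the crossing of row $i$ and column $j$. Izergin's formula is then
\begin{align}\label{iz}
Z_N^{6v}=\frac{\prod_{i,j}(1-x_iy_j)}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}\det_{1\le i,j\le N}\frac{1-t}{(1-x_iy_j)(1-tx_iy_j)}.
\end{align}

Let $-1<p<1$ and $0<t<1$. Let $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$ be the Macdonald polynomials in $N$ variables with parameters $(p,t)$. All partitions have at most $N$ parts. We use the following results of \cite[Ch.~VI]{Mac}.

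First, $P_\lambda$ is the monomial symmetric polynomial $m_\lambda$ plus terms lower in the dominance order. In our range of parameters its coefficients are nonnegative and $b_\lambda>0$, by the product and tableau formulas (6.19), (6.24) and (7.13$'$) there.

Second, there is the Cauchy identity
\begin{align}\label{cauchy}
\Pi(x,y):=\prod_{i,j}\frac{(tx_iy_j;p)_\infty}{(x_iy_j;p)_\infty}=\sum_\lambda P_\lambda(x)Q_\lambda(y).
\end{align}

Third, let $T_i$ be the shift $x_i\mapsto px_i$ and let
\begin{align}\label{D}
D(z)=\sum_{I\subset\{1,\dots,N\}}(-z)^{|I|}t^{\binom{|I|}2}\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j}\prod_{i\in I}T_i .
\end{align}
Then
\begin{align}\label{eig}
D(z)P_\lambda=\prod_{i=1}^N(1-zp^{\lambda_i}t^{N-i})\,P_\lambda .
\end{align}

It is known from the work of Kirillov and Noumi \cite{KN} and Warnaar \cite{War} that $Z_N^{6v}=\Pi^{-1}D(t)\Pi$; see also \cite{BWZ}. This is the case $r=1$ of (\ref{intro}), and it is the closest precedent of our result. In that identity $p$ is arbitrary, since it cancels. For $r\ge2$ it no longer cancels and is dictated by the model.

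\section{Quantum affine models with domain wall boundary}\label{s3}

We take $0<q<1$. The final formula will extend to other $q$ by analytic continuation.

A model is a line of Table \ref{tab}. It specifies an affine algebra, a simple subalgebra $\g$ obtained by deleting the node $0$, and a fundamental module $V$ of the quantum affine algebra. This module is irreducible over $U_q(\g)$. Its highest weight $\omega$ is orthogonal to all simple roots of $\g$ except one, called $\alpha$. We scale the invariant form so that $(\omega,\alpha)=1$, and we set $t=q^2$. Note that $0<|p|<1$ in every line.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|c|c|c}
affine algebra&$\g$&$V$&$r$&$p$&$p_0$\\ \hline
$A_{n-1}^{(1)}$&$sl(n)$&$\Lambda^k\mathbb C^n$&$\min(k,n-k)$&$q^2$&$p$\\
$so(m)^{(1)}$, $m\ge5$&$so(m)$&vector&$2$&$q^{m-4}$&$p$\\
$C_n^{(1)}$, $n\ge2$&$sp(2n)$&$V(\omega_n)$&$n$&$q$&$p$\\
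$D_n^{(1)}$, $n\ge4$&$so(2n)$&half-spin&$\lfloor n/2\rfloor$&$q^4$&$p$\\
$E_6^{(1)}$&$E_6$&$27$&$2$&$q^6$&$p$\\
$E_7^{(1)}$&$E_7$&$56$&$3$&$q^8$&$p$\\
$A_{2n-1}^{(2)}$, $n\ge3$&$sp(2n)$&vector&$2$&$-q^{2n-2}$&$p$\\
$D_{n+1}^{(2)}$, $n\ge2$&$so(2n+1)$&spin&$n$&$-q^2$&$p$\\ \hline
$C_n^{(1)}$, $n\ge3$&$sp(2n)$&vector&$2$&$q^{2n}$&$-q^{2n-2}$\\
$B_n^{(1)}$, $n\ge2$&$so(2n+1)$&spin&$n$&$q^4$&$-q^2$\\
$A_{2n}^{(2)}$, $n\ge1$&$so(2n+1)$&vector&$2$&$-q^{2n-1}$&$q^{2n-3}$
\end{tabular}
\caption{The models. The first group is above the middle rule and the second group is below it.}
\label{tab}
\end{table}

The generator $K_i$ acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$. For $X=E_i$ or $F_i$ the coproduct is
\begin{align*}
\Delta(X)=X\otimes K_i^{-1/2}+K_i^{1/2}\otimes X .
\end{align*}
The module $V$ has a real form with a positive scalar product for which $E_i^*=F_i$ and $K_i^*=K_i$. We extend it bilinearly, and to tensor powers.

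A vector of weight $\mu$ is said to have \emph{degree} $k$ if $\alpha$ occurs $k$ times in $\omega-\mu$. This gives $V=V_0\oplus\dots\oplus V_r$. Let $v_0\in V_0$ and $v_r\in V_r$ be unit vectors of highest and lowest weight; $v_0$ spans $V_0$. In all our cases $V_k$ is irreducible over the Levi subalgebra generated by the nodes of $\g$ other than $\alpha$. Call its highest weight $\mu_k$. Then
\begin{align*}
V\otimes V=W_0\oplus\dots\oplus W_r,
\end{align*}
where $W_j$ is irreducible with highest weight $\omega+\mu_j$. Let $\mathsf P_j$ be the orthogonal projector onto $W_j$.

The $R$-matrix $R(x)$ intertwines $\Delta$ with $\Delta^{\rm op}$ on $V\otimes V$, where $E_0$ and $F_0$ act on the first factor with extra factors $x$ and $x^{-1}$. It is unique once we require it to fix $v_0\otimes v_0$, and it satisfies
\begin{align}\label{YB}
R_{12}(x/y)R_{13}(x)R_{23}(y)=R_{23}(y)R_{13}(x)R_{12}(x/y).
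\end{align}
These matrices are known \cite{Jimbo,Okado,ZGB,DGZ1,DGZ2,DM}. Our conventions are those of \cite{DGZ2}, with $q$ inverted and the form rescaled. With $P$ the permutation of the two factors,
\begin{align}\label{spec}
\check R(x)=PR(x)=\sum_{j=0}^r\Lambda_j(x)\,\mathsf P_j,\qquad
\Lambda_j(x)=\prod_i\frac{x-a_i}{1-a_ix},\qquad a_i=tp^{i-1}.
\end{align}
In the first group the product is over all $1\le i\le j$. In the second group it is over those with $i\equiv j\pmod 2$. In both groups $\Lambda_j$ has a pole at $x=1/a_j$, and $\Lambda_0,\dots,\Lambda_{j-1}$ do not.

The matrix $R(x)$ is regular at $0$ and $\infty$. Its values there are the two constant $R$-matrices of $U_q(\g)$. Thus, for $u,u'$ of weights $\mu,\mu'$,
\begin{align}\label{tri}
\begin{split}
R(0)\,u\otimes u'&=q^{(\omega,\omega)-(\mu,\mu')}\,u\otimes u'+(\text{first weight strictly higher}),\\
R(\infty)\,u\otimes u'&=q^{(\mu,\mu')-(\omega,\omega)}\,u\otimes u'+(\text{first weight strictly lower}).
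\end{split}
\end{align}
The part of $R(0)$ that raises the first weight by $\alpha$ is $E_\alpha\otimes F_\alpha$ times an invertible diagonal operator.

Now take $N$ rows, directed to the right, and $N$ columns, directed upwards. The crossing of row $i$ and column $j$ carries $R(x_iy_j)$, with the row as first factor. The lattice defines an operator $\bR(x,y)$ on $V^{\otimes N}\otimes V^{\otimes N}$, from the left and bottom boundaries to the right and top boundaries. Tensor factors are ordered from the top for rows and from the left for columns. Up to the exchange of the two groups of factors, $\bR$ is a product of matrices $\check R$. Hence
\begin{align}\label{int}
\bR\,\Delta(X)=\Delta^{\rm op}(X)\,\bR,\qquad X\in U_q(\g).
\end{align}
The DWPF is
\begin{align}
Z_N(x,y)=\langle v_0^{\otimes N}\otimes v_r^{\otimes N}|\,\bR(x,y)\,|v_r^{\otimes N}\otimes v_0^{\otimes N}\rangle .
\end{align}

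Most of the argument applies to more general boundaries. Let $\cC\subset V^{\otimes N}$ be the irreducible $U_q(\g)$-module generated by $\Omega=v_0^{\otimes N}$. It contains $v_r^{\otimes N}$. For $\phi',\phi,\eta',\eta\in\cC$ put
\begin{align}\label{Zgen}
Z(x,y)=\langle\phi'\otimes\phi|\,\bR(x,y)\,|\eta'\otimes\eta\rangle .
\end{align}
A matrix $\check R$ acting on two adjacent factors of $V^{\otimes N}$ commutes with $U_q(\g)$ and fixes $\Omega$. It therefore fixes every vector of $\cC$, and, being symmetric, also the corresponding covectors. Moving it across the lattice with (\ref{YB}) shows that $Z$ is symmetric in the $x_i$ and in the $y_j$.

\section{Expansion in eigenvalues}\label{s4}

Define
\begin{align}
\psi_k(x)=\frac{(x;p)_k}{(tx;p)_k},\qquad 0\le k\le r.
\end{align}
The function $\psi_k$ has a pole at $1/a_k$ and its predecessors do not, so these functions are linearly independent. Also $\psi_k(0)=1$ and $\psi_k(\infty)=t^{-k}$.

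We first find the weight of a vertex at which one line stays in the state $v_0$. Such weights are related to $q$-characters \cite{FM}, but a direct derivation is short.

\begin{lemma}\label{l1}
The operators $(\langle v_0|\otimes1)R(x)(|v_0\rangle\otimes1)$ and $(1\otimes\langle v_0|)R(x)(1\otimes|v_0\rangle)$ both act on $V_k$ as the scalar $q^k\psi_k(x)$.
\end{lemma}

\begin{proof}
Both operators preserve the degree and commute with the Levi subalgebra, so they are scalar on $V_k$. Let $u$ be a unit vector of weight $\mu_k$. The two scalars are $\langle u\otimes v_0|\check R|v_0\otimes u\rangle$ and $\langle v_0\otimes u|\check R|u\otimes v_0\rangle$. They agree because $\check R$ is symmetric. Call their common value $\chi_k(x)$. By (\ref{tri}), $\chi_k(0)=q^k$.

Only $W_0,\dots,W_k$ contain vectors of degree $k$, so $\chi_k$ is a linear combination of $\Lambda_0,\dots,\Lambda_k$. The coefficient of $\Lambda_k$ is $\langle u\otimes v_0|h\rangle\langle h|v_0\otimes u\rangle$, where $h$ is a unit highest weight vector of $W_k$. This is nonzero. Indeed, in the terms of $h$ of maximal weight in a given factor, that factor is killed by all the $E_i$, so it is a multiple of $v_0$. Hence $\chi_k$ has a pole at $1/a_k$, while $\chi_{k-1}$ does not.

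In degree one only $\Lambda_0$ and $\Lambda_1$ occur, so there $(1-tz)R(z)=R(0)-tzR(\infty)$. Put $w=F_\alpha v_0$. By Schur's lemma, (\ref{tri}) and $R(1)=P$,
\begin{align*}
(1-tz)R(z)\,v_0\otimes w=q(1-z)\,v_0\otimes w+(1-t)z\,w\otimes v_0 .
\end{align*}
Let $A(x)$ be the first operator of the lemma and $B(x)=(\langle v_0|\otimes1)R(x)(|w\rangle\otimes1)$. Take the matrix element of (\ref{YB}) between $\langle v_0\otimes v_0|$ and $|v_0\otimes w\rangle$ in the spaces $1,2$:
\begin{align}\label{AB}
(y-tx)A(x)B(y)=q(y-x)B(y)A(x)+(1-t)x\,A(y)B(x).
\end{align}
The operator $B(0)$ is $F_\alpha$ times an invertible diagonal operator, and $F_\alpha V_{k-1}\ne0$ for $1\le k\le r$. So $B(y)$ has a matrix element $\beta(y)\not\equiv0$ from $V_{k-1}$ to $V_k$. Equation (\ref{AB}) gives
\begin{align*}
y\,\big(\chi_k(x)-q\chi_{k-1}(x)\big)-x\,\big(t\chi_k(x)-q\chi_{k-1}(x)\big)=(1-t)\,x\beta(x)\,\frac{\chi_k(y)}{\beta(y)} .
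\end{align*}
The right side is a function of $x$ times a function of $y$. Hence the coefficients of $y^1$ and $y^0$ on the left are linearly dependent functions of $x$. The second is not zero, since $t\chi_k(0)\ne q\chi_{k-1}(0)$. So for some constant $c$,
\begin{align*}
\chi_k-q\chi_{k-1}=c\,x\,(t\chi_k-q\chi_{k-1}),\qquad\text{that is,}\qquad \chi_k=q\,\frac{1-cx}{1-tcx}\,\chi_{k-1}.
\end{align*}
The new pole is at $1/a_k$, so $c=p^{k-1}$. Since $\chi_0=1$, the lemma follows.
\end{proof}

\begin{lemma}\label{l2}
For every $Z$ of the form \eqref{Zgen} there are rational functions $c_k(x)$ and $c'_k(y)$, indexed by $k\in\{0,\dots,r\}^N$, such that
\begin{align}\label{exp}
Z(x,y)=\sum_kc_k(x)\prod_{i,j}\psi_{k_i}(x_iy_j)=\sum_kc'_k(y)\prod_{i,j}\psi_{k_j}(x_iy_j).
\end{align}
\end{lemma}

\begin{proof}
We prove the first expansion. The second is obtained by exchanging the roles of rows and columns. Let $\mathcal E$ be the $\mathbb C(x_1,\dots,x_N)$-span of the products $\Psi_k=\prod_{i,j}\psi_{k_i}(x_iy_j)$. Let
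\begin{align*}
\bR[\phi,\eta]=(1\otimes\langle\phi|)\,\bR\,(1\otimes|\eta\rangle),
\end{align*}
an operator on the rows. It suffices to show that its entries lie in $\mathcal E$ for all $\phi,\eta\in\cC$.

Start with $\bR[\Omega,\Omega]=\prod_j\mathbf A(y_j)$. Here $\mathbf A(y)$ is a single column that enters and leaves in the state $v_0$. These operators commute, by (\ref{YB}). Decompose the space of the rows into the blocks $V_{k_1}\otimes\dots\otimes V_{k_N}$. The column enters with degree zero, and its degree is never negative. So for each $l$ the total degree of the lowest $l$ rows cannot increase, and $\mathbf A(y)$ is block triangular. In a diagonal block the column stays in the state $v_0$ throughout. By Lemma \ref{l1} that block is the scalar $\prod_iq^{k_i}\psi_{k_i}(x_iy)$.

At $y=1$ these scalars are distinct rational functions of $x$. Thus $\mathbf A(1)$ is diagonalizable, with spectral projectors $\pi_k(x)$ rational in $x$. Its $k$-th eigenspace is preserved by every $\mathbf A(y)$, and it maps isomorphically onto the $k$-th subquotient of the triangular filtration. Hence $\mathbf A(y)$ acts on it by the scalar above, and
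\begin{align*}
\bR[\Omega,\Omega]=\sum_kq^{N(k_1+\dots+k_N)}\,\Psi_k\,\pi_k(x).
\end{align*}

Next, for $X=E_i$ or $F_i$ and $K=K_i$, equation (\ref{int}) reads
\begin{align}\label{ward}
\bR[\phi,K^{-1/2}\eta]\,X+\bR[\phi,X\eta]\,K^{1/2}=K^{-1/2}\,\bR[X^*\phi,\eta]+X\,\bR[K^{1/2}\phi,\eta].
\end{align}
The matrices $X$ and $K$ do not depend on the rapidities. Let $\phi,\eta$ be weight vectors. For $X=F_i$ and $\phi=\Omega$ we have $X^*\phi=0$, and (\ref{ward}) expresses $\bR[\Omega,F_i\eta]$ through $\bR[\Omega,\eta]$. As $\cC$ is generated from $\Omega$ by the $F_i$, the claim follows for all $\bR[\Omega,\eta]$. For $X=E_i$, (\ref{ward}) expresses $\bR[F_i\phi,\eta]$ through $\bR[\phi,\eta]$ and $\bR[\phi,E_i\eta]$. The claim follows for all $\phi$.
\end{proof}

Diagonalizing a corner entry of the monodromy matrix is familiar from the theory of factorizing twists \cite{MS,MPZ}. The use of the global symmetry to change the boundary was suggested to us by the results of \cite{BPS} on the rational six-vertex model.

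\section{Solution for generic $q$}\label{s5}

Fix any model of Table \ref{tab}. The Macdonald polynomials and the kernel $\Pi$ are taken with its parameters $(p,t)$. Infinite sums are formal power series in $x$ and $y$.

\begin{theorem}\label{t1}
For every $Z$ of the form \eqref{Zgen} there is a polynomial $g$, of degree at most $r$ in each of its $N$ variables, such that
\begin{align}\label{diag}
Z(x,y)\,\Pi(x,y)=\sum_\lambda g(p^{\lambda_1}t^{N-1},p^{\lambda_2}t^{N-2},\dots,p^{\lambda_N})\,P_\lambda(x)Q_\lambda(y).
\end{align}
\end{theorem}

Our main result gives $g$ for the domain wall boundary.

\begin{theorem}\label{t2}
For the DWPF, $g(u_1,\dots,u_N)=\prod_i(tu_i;p_0)_r$. Thus \eqref{intro} holds, and
\begin{align}\label{main}
Z_N=\Pi^{-1}\,D(t)\,D(tp_0)\cdots D(tp_0^{r-1})\,\Pi .
\end{align}
\end{theorem}

Written out, (\ref{main}) is a sum over subsets $I_1,\dots,I_r$ of $\{1,\dots,N\}$:
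\begin{align}\label{finite}
Z_N=\sum_{I_1,\dots,I_r}\prod_{a=1}^r(-tp_0^{a-1})^{|I_a|}t^{\binom{|I_a|}2}\prod_{i\in I_a}\Bigg(\prod_{j\notin I_a}\frac{tx^{(a)}_i-x^{(a)}_j}{x^{(a)}_i-x^{(a)}_j}\prod_{j=1}^N\frac{1-x^{(a)}_iy_j}{1-tx^{(a)}_iy_j}\Bigg).
\end{align}
Here $x_i^{(a)}=p^{l}x_i$, where $l$ is the number of sets among $I_1,\dots,I_{a-1}$ that contain $i$. The sum is finite and rational in $q$. The identity therefore extends to complex $q$, roots of unity included.

For the $so(m)$ vector model we get $Z_N=\Pi^{-1}D(q^2)D(q^{m-2})\Pi$ with $p=q^{m-4}$. This is the case left open in \cite{DF}.

The Izergin--Korepin model is the last line of the table with $n=1$. Its $R$-matrix in \cite{Garbali} differs from ours by the scalar $(q^2\zeta-z)(q^3\zeta+z)$ and a diagonal gauge transformation. The latter contributes $\zeta^{1/2}$ for each unit of degree lost by a row, and $z^{-1/2}$ for each unit gained by a column. So the partition function of \cite{Garbali} equals
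\begin{align}
\prod_i\frac{\zeta_i}{z_i}\ \prod_{i,j}(q^2\zeta_i-z_j)(q^3\zeta_i+z_j)\cdot\Pi^{-1}D(q^2)D(q)\,\Pi ,
\end{align}
with $(p,t)=(-q,q^2)$, $x_i=\zeta_i$ and $y_j=1/z_j$.

As in \cite{CFK}, fused models need no separate treatment. Fusing $l$ lines replaces a rapidity $x$ by $x,tx,\dots,t^{l-1}x$, and the extreme vectors of the fused module are $v_0^{\otimes l}$ and $v_r^{\otimes l}$. The DWPF of the fused model is therefore a specialization of $Z_N$.

In type $A$ the sum is a determinant.

\begin{corollary}\label{c1}
For the $U_q(A_{n-1}^{(1)})$ model on $\Lambda^k\mathbb C^n$, with $r=\min(k,n-k)$,
\begin{align}
Z_N=\frac{\prod_{i,j}(1-x_iy_j)}{\prod_{i<j}(x_i-x_j)(y_i-y_j)}\det_{1\le i,j\le N}\frac{(t;t)_r}{(x_iy_j;t)_{r+1}} .
\end{align}
\end{corollary}

Up to normalization this is the Gaudin function of level $r$, which Lascoux \cite{Las} introduced as an algebraic generalization of (\ref{iz}).

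Formula (\ref{intro}) also presents $Z_N$ as an average over random partitions. This gives its asymptotics in the ferroelectric regime $0<x_iy_j<1$. For the six-vertex model that regime was analysed in \cite{BL}.

\begin{corollary}\label{c2}
Let $0<q<1$ and $x_iy_j=z\in(0,1)$ for all $i,j$. For every model of Table \ref{tab}, as $N\to\infty$,
\begin{align}
Z_N=\prod_{i=1}^\infty(t^i;p_0)_r+O(\theta^N),\qquad\theta=\bigg(\frac{\sqrt t+\sqrt z}{1+\sqrt{tz}}\bigg)^2<1 .
\end{align}
For the Izergin--Korepin model the limit is $(q;q)_\infty$.
\end{corollary}

\section{Proof}\label{s6}

\subsection*{Separated rapidities}

Let $Z$ be as in (\ref{Zgen}). Put $s_i=x_{i+1}/x_i$, and let $\mathcal O$ be the local ring of rational functions of $s_1,\dots,s_{N-1}$ that are regular at $s=0$. We claim that the coefficients $c_k$ in (\ref{exp}) belong to $\mathcal O$.

Substitute $y_j=u_j/x_j$, with generic constants $u_j$. Then $x_iy_i=u_i$. For $i>j$ the argument $x_iy_j$ is a constant times a monomial in $s$ that vanishes at $s=0$. For $i<j$ the same holds for its inverse. Since $R$ is regular at $0$ and $\infty$, we get $Z\in\mathcal O$. Likewise $\Psi_k\in\mathcal O$, and
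\begin{align*}
\Psi_k\big|_{s=0}=\prod_it^{-(N-i)k_i}\,\psi_{k_i}(u_i).
\end{align*}
These $(r+1)^N$ functions of $u$ are linearly independent. Choose $(r+1)^N$ generic points $u$ at which their matrix of values is invertible. At these points (\ref{exp}) is a linear system for the $c_k$. Its matrix is invertible over $\mathcal O$ and its right side lies in $\mathcal O$. This proves the claim.

Write $c_k^0$ for the value of $c_k$ at $s=0$, and put $\gamma_k=c_k^0\prod_it^{-(N-i)k_i}$. Then
\begin{align}\label{limit}
Z\big|_{s=0}=\sum_k\gamma_k\prod_i\psi_{k_i}(u_i).
\end{align}
We will prove Theorem \ref{t1} with $g(u)=\sum_k\gamma_ku_1^{k_1}\cdots u_N^{k_N}$.

\subsection*{Diagonal form}

From the definition of $\Pi$,
\begin{align*}
T_1^{k_1}\cdots T_N^{k_N}\,\Pi=\Psi_k\,\Pi .
\end{align*}
So the first expansion in (\ref{exp}) says that $Z\,\Pi=\mathcal D\,\Pi$, where
\begin{align*}
\mathcal D=\sum_kc_k(x)\,T_1^{k_1}\cdots T_N^{k_N}.
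\end{align*}
On the other hand, $Z\,\Pi$ is a power series in the products $x_iy_j$, symmetric in $x$ and in $y$. It has an expansion
\begin{align*}
Z\,\Pi=\sum_{|\mu|=|\lambda|}M_{\mu\lambda}\,P_\mu(x)Q_\lambda(y).
\end{align*}
Comparing the coefficients of $Q_\lambda(y)$ with the help of (\ref{cauchy}), we find $\mathcal DP_\lambda=\sum_\mu M_{\mu\lambda}P_\mu$. In particular $\mathcal DP_\lambda$ is a symmetric polynomial.

A monomial is dominated by $x^\lambda$ exactly when it is $x^\lambda$ times a monomial in $s$ with nonnegative exponents. So $x^{-\lambda}P_\lambda$ is a polynomial in $s$ with constant term $1$. Since $c_k\in\mathcal O$, the Laurent polynomial $x^{-\lambda}\mathcal DP_\lambda$ lies in $\mathcal O$. It is therefore a polynomial in $s$, and its constant term is
\begin{align*}
\sum_kc_k^0\prod_ip^{k_i\lambda_i}=g(p^{\lambda_1}t^{N-1},\dots,p^{\lambda_N}).
\end{align*}
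This number is $M_{\lambda\lambda}$, and $M_{\mu\lambda}=0$ unless $\mu\le\lambda$.

Now repeat the argument in the variables $y$, using the second expansion in (\ref{exp}) and $b_\lambda\ne0$. It gives $M_{\mu\lambda}=0$ unless $\lambda\le\mu$. So $M$ is diagonal, and Theorem \ref{t1} is proved.

This use of triangularity on both sides of the kernel is Macdonald's \cite[Ch.~VI]{Mac}. Conditions at infinity play a similar role in the shuffle algebra description of his operators \cite{FHHSY}.

\subsection*{Freezing}

We turn to the DWPF and show that
\begin{align}\label{freeze}
Z_N\big|_{s=0}=\prod_{i=1}^NZ_1(u_i).
\end{align}
By symmetry we may assign $x_1,\dots,x_N$ to the rows from the bottom, and $y_1,\dots,y_N$ to the columns from the right. At $s=0$ the diagonal joining the top left and bottom right corners carries the matrices $R(u_i)$. The vertices below it carry $R(\infty)$, and those above it carry $R(0)$.

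The rows enter in the state $v_r$ and the columns in the state $v_0$. By (\ref{tri}),
\begin{align*}
R(\infty)\,v_r\otimes v_0=q^{-r}\,v_r\otimes v_0 .
\end{align*}
So the region below the diagonal is frozen. Every diagonal vertex receives $v_r$ from the left and $v_0$ from below.

The top left vertex emits $v_r$ upwards. By conservation of weight it emits $v_0$ to the right, and it contributes $Z_1(u_N)$. By (\ref{tri}), $R(0)\,v_0\otimes u=q^k\,v_0\otimes u$ for $u\in V_k$. So the rest of the top row stays in the state $v_0$. Each of its vertices has $v_r$ on both vertical edges and contributes $q^r$. The same reasoning now applies to the next row, and so on. There are equally many vertices above and below the diagonal, so the powers of $q$ cancel. This proves (\ref{freeze}).

By Lemma \ref{l2} we can write $Z_1=\sum_{k=0}^rf_k\psi_k$, and the $f_k$ are constants by the case $N=1$ of the claim above. Comparing (\ref{limit}) with (\ref{freeze}) gives
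\begin{align*}
g(u)=\prod_if(u_i),\qquad f(u)=\sum_kf_ku^k .
\end{align*}

\subsection*{A single vertex}

It remains to prove that $f(u)=(tu;p_0)_r$.

Consider first a model of the first group. For these models $E_0$ raises the degree by exactly one. Moreover, the node $\alpha$ is the image of the node $0$ under a symmetry of the affine Dynkin diagram that acts on the weights of $V$ as an element of the Weyl group. Twisting $V$ by this symmetry preserves its character. It therefore returns the same fundamental module, up to a shift of the spectral parameter.

Let $d$ be the degree operator on the first factor, and put $R'(x)=x^{-d}R(x)x^{d}$. This conjugation removes the factors $x^{\pm1}$ from $E_0,F_0$ and puts them on $E_\alpha,F_\alpha$. Also $R'(x)$ fixes $v\otimes v$ for every extremal weight vector $v$. By uniqueness, $R'(x)$ is the $R$-matrix (\ref{spec}) for the relabelled diagram. In particular it is regular at $\infty$. Its matrix element from $v_r\otimes v_0$ to $v_0\otimes v_r$ is $x^rZ_1(x)$, so $Z_1(x)=O(x^{-r})$ at infinity.

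By (\ref{spec}), $(tx;p)_rZ_1(x)$ is a polynomial. It is bounded, hence constant. Since $R(1)=P$ we have $Z_1(1)=1$, and so
\begin{align*}
Z_1(x)=\frac{(t;p)_r}{(tx;p)_r}.
\end{align*}
Multiply $Z_1=\sum_kf_k\psi_k$ by $(tx;p)_\infty/(x;p)_\infty$ and expand both sides by the $q$-binomial theorem. The coefficient of $x^n$ gives
\begin{align*}
(t;p)_r\,\frac{(tp^r;p)_n}{(p;p)_n}=f(p^n)\,\frac{(t;p)_n}{(p;p)_n}.
\end{align*}
Thus $f(p^n)=(tp^n;p)_r$ for all $n\ge0$, and $f(u)=(tu;p)_r$.

For the second group, note that $f$ depends only on the $U_q(\g)$-module $V$. Indeed, for $N=1$ the relations (\ref{ward}) produce $R[v_r,v_0]$ from $R[v_0,v_0]$ by linear operations that involve only $U_q(\g)$. Applying them to $q^k$ times the projector onto $V_k$, and taking the matrix element from $v_r$ to $v_0$, gives $f_k$.

With one exception, each pair $(\g,V)$ of the second group also occurs in the first group, and its $p_0$ is the value of $p$ there. The exception is $A_2^{(2)}$, where $p=-q$ and $p_0=q^{-1}$. In that case the explicit weights \cite{IK,Garbali} give
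\begin{align*}
Z_1(x)=\frac{(1-q^2)\big(1-q+(q+q^3)x\big)}{(1-q^2x)(1+q^3x)}=\psi_0-(q+q^2)\psi_1+q^3\psi_2 .
\end{align*}
So $f(u)=(1-q^2u)(1-qu)$, as required.

This proves (\ref{intro}). Formula (\ref{main}) follows from it by (\ref{cauchy}) and (\ref{eig}), and Theorem \ref{t2} is proved.

\subsection*{The corollaries}

For $p=p_0=t$ both $P_\lambda$ and $Q_\lambda$ are Schur polynomials, and $\Pi=\prod_{i,j}(1-x_iy_j)^{-1}$. By the Cauchy--Binet formula the right side of (\ref{intro}) equals
\begin{align*}
\frac{\det_{i,j}\sum_{n\ge0}(t^{n+1};t)_r\,(x_iy_j)^n}{\prod_{i<j}(x_i-x_j)(y_i-y_j)} .
\end{align*}
The inner sum is $(t;t)_r/(x_iy_j;t)_{r+1}$. This proves Corollary \ref{c1}.

For Corollary \ref{c2} take $x_i=z$ and $y_j=1$. The numbers $P_\lambda(x)Q_\lambda(y)/\Pi$ are nonnegative and sum to one. Let $\mathbb E$ denote the corresponding expectation, and put $\xi_i=p^{\lambda_i}t^{N-i}$. Then $Z_N=\mathbb E\prod_if(\xi_i)$.

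We have $|\xi_i|\le t^{N-i}$ and $f(u)=1+O(u)$. So all partial products of the $f(\xi_i)$ and the $f(t^{N-i})$ are bounded uniformly in $N$. Changing one factor at a time gives
\begin{align}\label{lip}
\Big|Z_N-\prod_if(t^{N-i})\Big|\le C\ \mathbb E\sum_i(t^{N-i}-\xi_i),
\end{align}
with $C$ independent of $N$.

The linear term of (\ref{eig}) gives, for distinct $x_i$ near $z$,
\begin{align*}
\mathbb E\sum_i\xi_i=\sum_i\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}\,\Big(\frac{1-x_i}{1-tx_i}\Big)^N .
\end{align*}
Write this as a sum of residues and let $x_i\to z$. The result is
\begin{align*}
(1-t)\,\mathbb E\sum_i\xi_i=1-\oint\bigg(\frac{(tw-z)(1-w)}{(w-z)(1-tw)}\bigg)^N\frac{dw}{2\pi iw},
\end{align*}
where the contour encloses $0$ and $z$ but not $1/t$. On the circle $w=\sqrt{z/t}\,e^{i\varphi}$ the expression in brackets has modulus
\begin{align*}
\frac{t+z-2\sqrt{tz}\cos\varphi}{1+tz-2\sqrt{tz}\cos\varphi}\le\theta .
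\end{align*}
Hence the right side of (\ref{lip}) is at most $C\theta^N/(1-t)$. Finally, $\prod_if(t^{N-i})=\prod_{i=1}^N(t^i;p_0)_r$ differs from the infinite product by $O(t^N)$, and $t<\theta$. This proves Corollary \ref{c2}.

\section{Conclusion}

In the models studied here, the part of Izergin's formula that survives is its expression through a Macdonald operator. Each pole of the $R$-matrix contributes one such operator, and the ratio of consecutive poles is the shift. We obtain a determinant in type $A$, where $p=t$. For the remaining models with $r\ge2$ we make no claim that a single determinant exists at generic $q$.

Five affine algebras are missing from Table \ref{tab}. For their smallest modules the poles of the $R$-matrix do not form a geometric progression. The symmetry argument of Lemma \ref{l2} still makes sense there, but we do not know what should replace the kernel $\Pi$. The same question arises for the remaining fundamental modules of the other algebras, and for lattices that mix different fundamental modules.

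Two further problems are suggested by the six-vertex case. One is the lattice with a reflecting end, also raised in \cite{Garbali}, where we expect operators of Koornwinder type. The other is the asymptotic analysis of (\ref{main}) in the disordered and antiferroelectric regimes, where the positivity used for Corollary \ref{c2} is not available.

\end{document}
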